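\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TC}{{\sf TC}}
\newcommand{\cat}{{\sf cat}}
\newcommand{\secat}{{\sf secat}}
\newcommand{\cd}{{\sf cd}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title[Fibre, monodromy and topological complexity]{The fibre, the monodromy, and sequential parametrized topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber and Paul asked how the sequential parametrized topological complexity $\TC_r[p]$ of a fibration is related to the complexity $\TC_r(X)$ of its fibre. We prove that the two sequences have the same growth rate whenever the base and the fibre have finite category. For a large class of aspherical fibres we also find the constant term: for large $r$, the complexity is $(r-1)\,\cd(\pi_1X)$ plus the cohomological dimension of the monodromy group. The method settles Farber's problem on the complexity of aspherical spaces for two classical families, for all $r\ge2$. Every closed locally symmetric space of noncompact type has $\TC_r(X)=r\dim X$. Every nilmanifold has $\TC_r(X)=r\dim X-z$, where $z$ is the rank of the centre of $\pi_1X$.
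\end{abstract}

\maketitle

\section{Introduction}

A robot is often asked to pass through a list of states under external conditions which become known only when the task is set. Such a situation is described by a fibration $p:E\to B$. The base records the conditions and the fibre $X$ is the configuration space. The number of continuous rules needed to plan a motion through $r$ states is measured by the invariant $\TC_r[p]$ of Farber and Paul \cite{FP}. It combines the topological complexity of Farber \cite{Fa03}, its sequential version due to Rudyak \cite{Ru}, and the parametrized theory of Cohen, Farber and Weinberger \cite{CFW}.

Farber and Paul computed $\TC_r[p]$ for the Fadell--Neuwirth bundles of the plane and of odd-dimensional Euclidean spaces. They found that it exceeds $\TC_r(X)$ by a constant. Their paper ends by asking how the two sequences are related in general, and for which fibrations they stabilise in this way.

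Our first result, Theorem \ref{thm:rate}, says that the fibre determines the leading term. If $B$ and $X$ have finite Lusternik--Schnirelmann category, then
\begin{equation}\label{i1}
\lim_{r\to\infty}\frac{\TC_r[p]}{r}=\lim_{r\to\infty}\frac{\TC_r(X)}{r}.
\end{equation}
Nothing is assumed about the structure group. Earlier general upper bounds, see \cite{FP,FO24}, involve the dimension of the fibre, or equivariant invariants, or a multiplicative factor depending on the base.

The constant term is harder to find, even when $B$ is a point. For aspherical $X$ this is the sequential form of Farber's problem \cite{Fa06}: express the complexity of a $K(\pi,1)$ through $\pi$, as the Eilenberg--Ganea theorem does for category. The problem is open in general; see \cite{Or} for a recent discussion. Bredon cohomology was brought to it in \cite{FGLO,FO19}. Farber and Mescher \cite{FM} obtained lower bounds from centralisers, and these were extended to all $r$ in \cite{EFMO}; they fall short of $r\,\cd(\pi)$ by the dimension of a centraliser. Exact values were found by Dranishnikov for hyperbolic groups \cite{Dr20}, with extensions by Li \cite{Li} and by Hughes and Li \cite{HL}. Grant proved upper bounds involving the centre, in particular for nilmanifolds \cite{Gr12}, and developed the parametrized theory for groups \cite{Gr22}.

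Our second result, Theorem \ref{thm:main}, shows that the constant term is governed by the monodromy. Let $X$ be aspherical, let $\pi_1X$ be a duality group of dimension $n$, and let $\Gamma$ be the image of $\pi_1E$ in $\Aut(\pi_1X)$. Under hypotheses stated in \S\ref{sec:dual},
\begin{equation}\label{i2}
\TC_r[p]=(r-1)\,n+\cd(\Gamma)
\end{equation}
for all $r$ beyond an explicit bound. For example, if $X$ is a finite aspherical complex whose group is a linear duality group with infinite nontrivial conjugacy classes, then $\TC_r(X)=rn$ for large $r$.

For two classical families no restriction on $r$ is needed. For all $r\ge 2$ we prove
\begin{align}
\TC_r(X)&=r\dim X-{\rm rank}\,Z(\pi_1X)&&\text{for nilmanifolds,}\label{i3}\\
\TC_r(X)&=r\dim X&&\text{for locally symmetric spaces,}\label{i4}
\end{align}
the latter being closed and of noncompact type (Theorems \ref{thm:nil} and \ref{thm:sym}). Formula (\ref{i3}) shows that Grant's upper bound is always attained. Formula (\ref{i4}) was known in rank one \cite{Dr20,HL}, and for $r=2$ the Hermitian case follows from a theorem of Grant and Mescher \cite{GM}.

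The proof of (\ref{i1}) lets the different waypoints change their local rules at different places in the parameter space. The proofs of (\ref{i2})--(\ref{i4}) use the whole partially ordered set of isotropy groups of a join, rather than one centraliser at a time. In the last section we restate the results in terms of $\TC$-generating functions and say what remains open.

\section{Preliminaries}

All fibrations are Hurewicz fibrations. For the fibration $p:E\to B$ under study, the base $B$ and the fibre $X$ have the homotopy type of connected CW-complexes. The same then holds for $E$ and its fibre powers.

\subsection*{Sectional category}
The sectional category $\secat$ of a fibration is the least $k$ such that its base is covered by $k+1$ open sets admitting sections. It does not increase under pull-back, and it is unchanged by pull-back along a homotopy equivalence \cite[Lemma 2.2]{FP}. So we may replace the base by a CW-complex whenever convenient. If the base is connected and the fibre is nonempty, then $\secat$ is at most the category of the base. We also use the classical facts
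\begin{equation}\label{classical}
\cat(E)+1\le(\cat(B)+1)(\cat(X)+1),\qquad \cat(BG)=\cd(G),
\end{equation}
where $G$ is a discrete group and $\cd$ is cohomological dimension; see \cite{CLOT}.

\subsection*{Sequential parametrized topological complexity}
Let $E^r_B\subset E^r$ consist of the $r$-tuples lying in one fibre, where $r\ge2$. Let $E^I_B$ consist of the paths lying in one fibre. Evaluation at $r$ given times is a fibration $\Pi_r:E^I_B\to E^r_B$, and
$$\TC_r[p]=\secat(\Pi_r).$$
When $B$ is a point this number is $\TC_r(X)$, and $\TC_2(X)=\TC(X)$.

A section of $\Pi_r$ over a set of tuples $(e_1,\dots,e_r)$ exists if and only if one can choose continuously, for every $j$, a path from $e_1$ to $e_j$ in the fibre. By \cite{BGRT} and \cite[\S3 and Lemma 5.3]{FP},
\begin{equation}\label{basic}
\cat(X^{r-1})\le\TC_r(X)\le\TC_r[p]\le\TC_{r+1}[p].
\end{equation}

\subsection*{Duality groups}
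A group $N$ of type FP is a \emph{duality group of dimension $n$} if $H^i(N;\Z N)$ vanishes for $i\ne n$ and is torsion-free for $i=n$. Then $\cd(N)=n$. For a field $\kk$, the cohomology $H^*(N;\kk N)$ is concentrated in degree $n$, and with $D=H^n(N;\kk N)$ one has
\begin{equation}\label{duality}
H^i(N;M)\cong H_{n-i}(N;D\otimes_\kk M)
\end{equation}
for all $\kk N$-modules $M$. The class contains the fundamental groups of closed aspherical manifolds and is closed under finite products. See \cite{BE} and \cite[VIII.10]{Br}.

\section{The growth rate of $\TC_r[p]$}

Put $A(X)=\inf_{b\ge1}\cat(X^b)/b$. In this section we prove:

\begin{theorem}\label{thm:rate}
Suppose that $\cat(B)$ and $\cat(X)$ are finite. Then
$$\lim_{r\to\infty}\frac{\TC_r[p]}r=\lim_{r\to\infty}\frac{\TC_r(X)}r=A(X).$$
The difference $\TC_r[p]-\TC_r(X)$ is
\begin{enumerate}
\item[(a)] $O(\sqrt r)$, if the sequence $\TC_r(X)-rA(X)$ is bounded;
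\item[(b)] bounded, if $\cat(X^b)=bA(X)$ for some $b\ge 1$.
\end{enumerate}
\end{theorem}

Case (b) applies, for instance, when $\cat(X)$ equals the cup-length of $X$ over some field.

We begin with a lemma on covers. It belongs to the circle of ideas of Kolmogorov and Ostrand, which Dranishnikov applied to category in \cite{Dr09}.

\begin{lemma}\label{lm:cover}
Let $\mathcal U_1,\dots,\mathcal U_q$ be finite open covers of a paracompact space $Z$. Let $\mu_i(z)$ be the number of members of $\mathcal U_i$ containing $z$, and suppose that $\sum_i(\mu_i(z)-1)\le k$ for all $z$. Then $Z$ is covered by $k+1$ open sets, each of which is a disjoint union of open pieces, such that every piece lies in a member of $\mathcal U_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $\Delta_i$ be the simplex with vertex set $\mathcal U_i$. Partitions of unity give a map from $Z$ to the polytope $\Delta_1\times\dots\times\Delta_q$. By hypothesis its image lies in the $k$-skeleton.

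In the barycentric subdivision of this skeleton, let $O_j$ be the union of the open stars of the barycentres of the $j$-dimensional faces. For fixed $j$ these stars are disjoint, and $O_0,\dots,O_k$ cover the skeleton. On the star of the barycentre of $\sigma_1\times\dots\times\sigma_q$, the coordinates belonging to the vertices of each $\sigma_i$ are positive. Hence the preimages of the sets $O_j$ have the required property.
\end{proof}

\begin{prop}\label{prop:blocks}
For all $q,b\ge1$,
$$\TC_{qb+1}[p]\le q\cdot\cat(X^b)+\cat(E)\cdot\big(\cat(X^b)+1\big).$$
\end{prop}

\begin{proof}
Write $c=\cat(X^b)$ and $\kappa=\cat(E)$; we may assume that both are finite. Cover $E$ by open sets $U_0,\dots,U_\kappa$ which are contractible in $E$.

The first coordinate $E^{b+1}_B\to E$ is a fibration with fibre $X^b$. By homotopy lifting, the preimage of $U_j$ deforms into a single fibre. It is therefore covered by $c+1$ open sets $W_{j,0},\dots,W_{j,c}$ which are contractible in $E^{b+1}_B$. The fibration $\Pi_{b+1}$ has a section over each of them.

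Let $r=qb+1$ and let $Z\to E^r_B$ be a homotopy equivalence from a CW-complex. Divide the coordinates $e_2,\dots,e_r$ into $q$ blocks of length $b$. Let $f:Z\to E$ record $e_1$, and let $f_i:Z\to E^{b+1}_B$ record $e_1$ together with the $i$-th block. Choose a partition of unity $t_0,\dots,t_\kappa$ on $Z$ subordinate to the sets $f^{-1}(U_j)$, and put
$$u_{-1}=0,\qquad u_j=t_0+\dots+t_j .$$
Choose pairwise disjoint nonempty open intervals $L_1,\dots,L_q\subset(0,1)$, and define
$$V_{i,j}=\{z\in Z:\ \text{the open interval }(u_{j-1}(z),u_j(z))\text{ meets }L_i\}.$$
This set is open and lies in $f^{-1}(U_j)$. For fixed $i$ the sets $V_{i,j}$ cover $Z$. A point $z$ belongs to at most $1+\nu_i(z)$ of them, where $\nu_i(z)$ is the number of indices $0\le j<\kappa$ with $u_j(z)\in L_i$. Since the intervals are disjoint, $\sum_i\nu_i(z)\le\kappa$.

Let $\mathcal U_i$ be the cover of $Z$ by the sets $V_{i,j}\cap f_i^{-1}(W_{j,l})$. Then
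$$\sum_{i=1}^q(\mu_i(z)-1)\le\sum_{i=1}^q\big[(1+\nu_i(z))(c+1)-1\big]\le qc+\kappa(c+1).$$
Over each member of $\mathcal U_i$ we can continuously join $e_1$, within the fibre, to all points of the $i$-th block. Over each piece given by Lemma \ref{lm:cover} we can do this for all blocks at once. This gives a section of the pull-back of $\Pi_r$ over each of the $qc+\kappa(c+1)+1$ open sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $A=A(X)$. By (\ref{classical}) the number $\cat(E)$ is finite, and by (\ref{basic})
$$(r-1)A\le\TC_r(X)\le\TC_r[p].$$
For fixed $b$, Proposition \ref{prop:blocks} and monotonicity in $r$ give
$$\TC_r[p]\le r\cdot\cat(X^b)/b+O(1).$$
This proves the statement about limits, and also (b).

In case (a) we have $\cat(X^b)\le\TC_{b+1}(X)\le bA+O(1)$. Taking $q=b=\lceil\sqrt r\,\rceil$ gives $\TC_r[p]\le rA+O(\sqrt r)$.
\end{proof}

\begin{remark}
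Some assumption on the base is needed. For the $S^2$-bundle $\mathbb{CP}^\infty\to\mathbb{HP}^\infty$ one has $H^*(E^2_B;\mathbb Q)=\mathbb Q[x_1,x_2]/(x_1^2-x_2^2)$. The class $x_1-x_2$ vanishes on the diagonal and is not nilpotent. Hence all the numbers $\TC_r[p]$ are infinite.
\end{remark}

\section{Upper and lower bounds for aspherical fibres}

From now on $X$ is aspherical, $N=\pi_1X$ and $s=r-1$.

The first coordinate $E^2_B\to E$ is a fibration with fibre $X$, and the diagonal is a section of it. Thus $\pi_1(E^2_B)=N\rtimes\pi_1E$. The image $\Gamma$ of the resulting homomorphism $\pi_1E\to\Aut(N)$ will be called the \emph{monodromy group}. It contains the inner automorphisms, and it equals $N/Z(N)$ when $B$ is a point. Let $\alpha:E\to B\Gamma$ be the induced map, and put
$$G=N^s\rtimes\Gamma,$$
with $\Gamma$ acting diagonally. The next lemma is the usual translation to covering spaces; compare \cite{FO19,Gr22}.

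\begin{lemma}\label{lm:translate}
There is a map $\beta:E^r_B\to BG$ which exhibits $E^r_B\to E$ as the homotopy pull-back of $BG\to B\Gamma$ along $\alpha$. The number $\TC_r[p]$ is the sectional category of the covering of $E^r_B$ induced by $\beta$ from the covering of $BG$ with fibre $G/\Gamma$.
\end{lemma}

\begin{proof}
The fibration $E^r_B\to E$ has fibre $X^s$ and has the diagonal $\Delta$ as a section. So $\pi_1(E^r_B)=N^s\rtimes\pi_1E$, and this group surjects onto $G$. The corresponding map $\beta$ covers $\alpha$ and is an equivalence on homotopy fibres. This is the first statement.

The map $\Delta$ is an isomorphism on $\pi_i$ for $i\ge2$. It therefore lifts to a homotopy equivalence between $E$ and the covering of $E^r_B$ belonging to the subgroup $\pi_1E$. Constant paths give an equivalence $E\to E^I_B$ whose composition with $\Pi_r$ is $\Delta$. Hence $\Pi_r$ is fibre homotopy equivalent to this covering. Finally, the subgroup $\pi_1E$ is the preimage of $\Gamma\subset G$.
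\end{proof}

\begin{prop}\label{prop:upper}
One has $\TC_r[p]\le s\cdot\cd(N)+\cd(\Gamma)$. If $X$ is an $n$-dimensional complex and $\alpha$ factors up to homotopy through an $h$-dimensional complex, then $\TC_r[p]\le sn+h$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:translate},
$$\TC_r[p]\le\cat(BG)=\cd(G)\le s\cdot\cd(N)+\cd(\Gamma).$$
If $\alpha$ factors through an $h$-dimensional complex $Y$, then $\beta$ factors through a fibration over $Y$ with fibre $X^s$. Its total space is homotopy equivalent to a complex of dimension at most $sn+h$.
\end{proof}

We turn to lower bounds. Let $G$ be any group and $T$ a $G$-set. Denote by $\mathcal I$ the set of \emph{nontrivial} subgroups of the form $G_{x_0}\cap\dots\cap G_{x_i}$, where $x_0,\dots,x_i\in T$. It is ordered by inclusion, and $G$ acts on it by conjugation.

\begin{prop}\label{prop:lower}
Let $M$ be a $G$-module and let $\beta:Z\to BG$ be a map from a CW-complex such that $\beta_*:H_m(Z;M)\to H_m(G;M)$ is nonzero. Suppose that there is an equivariant order-preserving map $\varphi:\mathcal I\to\mathcal Q$ to a $G$-poset with the following property: for every chain $q_0>\dots>q_j$ in $\mathcal Q$, with stabiliser $K\subset G$,
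\begin{equation}\label{vanish}
H_{m-j}(K;M)=0.
\end{equation}
Then the covering of $Z$ with fibre $T$ induced by $\beta$ has sectional category at least $m$.
\end{prop}

\begin{proof}
Suppose that the sectional category is $k<m$. Let $J=T*\dots*T$ be the join of $k+1$ copies of $T$. It is a $k$-dimensional simplicial complex, and the stabiliser $G_\sigma$ of a simplex fixes all its vertices. By Schwarz's theorem \cite{Sch}, the bundle over $Z$ with fibre $J$ has a section. Thus $\beta$ lifts to $EG\times_GJ$, and the map of equivariant homology groups
$$H^G_m(J;M)\to H_m(G;M)$$
is nonzero.

Let $J'\subset J$ be the subcomplex formed by the simplices with nontrivial stabiliser. The chain complex $C_*(J,J')$ consists of free $G$-modules and vanishes above degree $k$. So $H^G_m(J,J';M)=0$, and the map $H^G_m(J';M)\to H_m(G;M)$ is nonzero too.

The rule $\sigma\mapsto\varphi(G_\sigma)$ is an equivariant order-reversing map from the face poset of $J'$ to $\mathcal Q$. It defines a $G$-map from $J'$ to the order complex $|\mathcal Q|$. Hence $H^G_m(|\mathcal Q|;M)\ne0$.

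On the other hand, there is a spectral sequence \cite[VII.7]{Br}
$$E^1_{j,i}=\bigoplus H_i(K;M)\ \Longrightarrow\ H^G_{i+j}(|\mathcal Q|;M),$$
where $K$ runs over the stabilisers of representatives of the orbits of chains $q_0>\dots>q_j$. By (\ref{vanish}) it is zero in total degree $m$. This is a contradiction.
\end{proof}

\begin{remark}
Comparing the singular set of an action with a poset of subgroups is a device of K.~Brown, see \cite[Chapters IX and X]{Br}. The arguments of \cite{Dr20,Li,HL} also rest on showing that the non-free part of an action cannot carry the top class. They exploit malnormality of centralisers, which fails for the groups considered below.
\end{remark}

\section{Sequential parametrized complexity for fibres with duality}\label{sec:dual}

A \emph{fixed subgroup} of $N$ is a subgroup of the form
$$\Fix(H)=\{x\in N:\ \gamma(x)=x\text{ for all }\gamma\in H\},\qquad H\subset\Gamma.$$
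We say that $\alpha:E\to B\Gamma$ is \emph{essential in degree $h$} if $\alpha_*:H_h(E;W)\to H_h(\Gamma;W)$ is nonzero for some field $\kk$ and some $\kk\Gamma$-module $W$.

\begin{theorem}\label{thm:main}
Let $p:E\to B$ have an aspherical fibre $X$ whose fundamental group $N$ is a duality group of dimension $n$. Assume that
\begin{enumerate}
\item[(i)] $e=\cd(\Gamma)$ is finite;
\item[(ii)] every proper fixed subgroup has infinite index in $N$;
\item[(iii)] every chain of proper fixed subgroups has at most $\ell$ members.
\end{enumerate}
If $\alpha$ is essential in degree $h$, then
\begin{equation}\label{mainineq}
\TC_r[p]\ge(r-1)n+h\qquad\text{for all }r>\ell+e-h.
\end{equation}
Equality holds in {\rm(\ref{mainineq})} if $h=e$. It also holds if $\dim X=n$ and $\alpha$ factors up to homotopy through an $h$-dimensional complex.

Suppose in addition that $h=e$ and that
\begin{enumerate}
\item[(iv)] $\cd(C)<\cd(C')$ for all fixed subgroups $C\subsetneq C'\subset N$.
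\end{enumerate}
Then $\TC_r[p]=(r-1)n+e$ for all $r\ge2$.
\end{theorem}

The upper bounds are given by Proposition \ref{prop:upper}. For the lower bounds we apply Proposition \ref{prop:lower} with $T=G/\Gamma$ and $\mathcal Q=\mathcal I$. We need a homology class and a description of the stabilisers of chains.

Put $L=N^s$ and $d=sn$, so that $L$ is a duality group of dimension $d$. Let $L_1,L_2$ be two copies of $L$. The group $(L_1\times L_2)\rtimes\Gamma$ acts on $\kk L$ by $(a,b,\gamma)\cdot x=a\gamma(x)b^{-1}$. Therefore the dualising module $D=H^d(L_1;\kk L)$ of $L$ is a module over $L_2\rtimes\Gamma=G$.

\begin{lemma}\label{lm:class}
If $\alpha_*:H_h(E;W)\to H_h(\Gamma;W)$ is nonzero, then so is
$$\beta_*:H_{d+h}(E^r_B;D\otimes W)\to H_{d+h}(G;D\otimes W).$$
\end{lemma}

\begin{proof}
In the derived category of $\kk\Gamma$-modules we have
$$C_*(L;D)[-d]\simeq C_*\big(L_2;C^*(L_1;\kk L)\big)\simeq C^*\big(L_1;C_*(L_2;\kk L)\big)\simeq C^*(L;\kk).$$
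The first equivalence holds because $H^*(L_1;\kk L)$ is concentrated in degree $d$. The second holds because $L$ is of type FP. The third holds because $\kk L$ is free of rank one over $\kk L_2$.

The trivial module $H^0(L;\kk)=\kk$ is a direct summand of the last complex: restriction to the trivial subgroup of $L$ is a $\Gamma$-equivariant retraction. So the top homology $H_d(L;D)=\kk$ splits off the complex $C_*(L;D)$. Consequently, in the spectral sequence
$$E^2_{a,b}=H_a(\Gamma;H_b(L;D)\otimes W)\ \Longrightarrow\ H_{a+b}(G;D\otimes W),$$
the top row $b=d$ survives unchanged to $E^\infty$.

By Lemma \ref{lm:translate}, the map $\beta$ induces a morphism from the Serre spectral sequence of $E^r_B\to E$ to this one. On the top row of $E^2$ it is $\alpha_*$. Take $y\in H_h(E;W)$ with $\alpha_*y\ne0$. No differential leaves the top row, so $y$ defines an element of $E^\infty_{h,d}$. Its image is $\alpha_*y\neq0$. Hence $\beta_*\ne0$.
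\end{proof}

\begin{lemma}\label{lm:chains}
Let $H_0\supsetneq\dots\supsetneq H_j$ be a chain in $\mathcal I$, with stabiliser $K$. After conjugation in $G$, all the $H_i$ lie in $\Gamma$, and the groups $C_i=\Fix(H_i)$ satisfy
$$C_0\subsetneq C_1\subsetneq\dots\subsetneq C_j\subsetneq N.$$
Moreover $K\cap L=C_0^s$, and $K/C_0^s$ embeds in $\Gamma$.
\end{lemma}

\begin{proof}
The group $H_0$ fixes a point of $G/\Gamma$, so we may assume $H_0\subset\Gamma$. As a $\Gamma$-set, $G/\Gamma$ is $N^s$. Thus each $H_i$ is the pointwise stabiliser in $\Gamma$ of a subset of $N$, and hence is the pointwise stabiliser of $C_i$. So the $C_i$ are distinct. Also $C_j\ne N$, since $H_j$ is a nontrivial group of automorphisms.

For $a\in L$ and $\gamma\in\Gamma$ we have $a\gamma a^{-1}=(a\,\gamma(a)^{-1})\cdot\gamma$, which lies in $\Gamma$ only if $\gamma(a)=a$. So an element of $L$ normalising $H_0$ lies in $C_0^s$. Conversely, $C_0^s$ centralises every $H_i$. This gives $K\cap L=C_0^s$, and $K/(K\cap L)$ embeds in $G/L=\Gamma$.
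\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M=D\otimes W$ and $m=d+h$. By Lemmas \ref{lm:translate} and \ref{lm:class}, it remains to check (\ref{vanish}) for a chain as in Lemma \ref{lm:chains}. Write $C=C_0$.

By (ii) the set $N/C$ is infinite, so $H^0(N;\kk[N/C])=0$. Since $N$ is of type FP, the K\"unneth formula gives
$$H^*(L;\kk[L/C^s])\cong H^*(N;\kk[N/C])^{\otimes s},$$
and this vanishes in degrees below $s$. By Shapiro's lemma and (\ref{duality}),
$$H_i(C^s;D)\cong H_i(L;D\otimes\kk[L/C^s])\cong H^{d-i}(L;\kk[L/C^s])=0\quad\text{for }i>d-s.$$
The group $C^s$ acts trivially on $W$, and $\cd(K/C^s)\le e$. The Hochschild--Serre spectral sequence now shows that
$$H_i(K;M)=0\qquad\text{for }i>d-s+e.$$
By (iii) we have $j\le\ell-1$. If $r>\ell+e-h$, then $s\ge\ell+e-h$, and so
$$m-j\ge d+h-\ell+1>d-s+e.$$
Thus (\ref{vanish}) holds, and (\ref{mainineq}) follows.

Finally, assume (iv) and $h=e$. Then $\cd(C)\le n-j-1$. For every $s\ge1$,
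$$\cd(K)\le s(n-j-1)+e\le d+e-j-1<m-j,$$
so (\ref{vanish}) holds again.
\end{proof}

The hypotheses are often easy to check. We say that $N$ has \emph{unique roots} if $x^k=y^k$ with $k\ge1$ implies $x=y$.

\begin{lemma}\label{lm:check}
{\rm(A)} If $N$ has unique roots, then every proper inclusion of fixed subgroups has infinite index. In particular {\rm(ii)} holds.

{\rm(B)} Suppose that $N\subset GL_t(F)$ for a field $F$, and that every element of $\Gamma$ is conjugation by a matrix. Then {\rm(iii)} holds with $\ell=t^2-1$.
\end{lemma}

\begin{proof}
(A) If $\gamma$ fixes $x^k$ with $k\ge1$, then $\gamma(x)^k=x^k$, so $\gamma$ fixes $x$. If $C\subset C'$ has finite index, then every element of $C'$ has a positive power in $C$. Hence $C=C'$.

(B) A fixed subgroup is the intersection of $N$ with a linear subspace of the matrix algebra, and hence with its own linear span. Along a chain of proper fixed subgroups the dimensions of the spans increase strictly, and they lie between $1$ and $t^2-1$.
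\end{proof}

\begin{corollary}\label{cor:linear}
Let $E$, $B$ and $X$ be homotopy equivalent to finite aspherical complexes, with $N=\pi_1X$ a duality group of dimension $n$. Suppose that $\pi_1E\subset GL_t(F)$, where $t\ge2$, and that no nontrivial element of $\pi_1E$ centralises a subgroup of finite index in $N$. Then for all $r\ge t^2$,
$$\TC_r[p]=(r-1)n+\cd(\pi_1E)\qquad\text{and}\qquad\TC_r(X)=rn.$$
\end{corollary}

\begin{proof}
Here $\Gamma=\pi_1E$ and $\alpha$ is a homotopy equivalence. Conditions (i) and (ii) hold by assumption, and (iii) holds by Lemma \ref{lm:check}.

The module $H^e(\Gamma;\Z\Gamma)$ is nonzero and finitely generated. It therefore has a simple quotient, which is a vector space over a prime field $\kk$. Then $H^e(\Gamma;\kk\Gamma)=H^e(\Gamma;\Z\Gamma)\otimes\kk$ is nonzero. Its dual is $H_e(\Gamma;\kk^\Gamma)$, where $\kk^\Gamma$ is the module of all functions $\Gamma\to\kk$. So $\alpha$ is essential in degree $e$, and Theorem \ref{thm:main} gives the first formula. The second is the case when $B$ is a point.
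\end{proof}

\begin{example}
A torsion-free subgroup $N$ of finite index in $SL_t(\Z)$ has a finite classifying space and is a duality group of dimension $\binom t2$, by \cite{BS}. Only scalar matrices centralise a subgroup of finite index. Hence $\TC_r(BN)=r\binom t2$ for $r\ge t^2$.
\end{example}

\begin{remark}
Neither duality nor a restriction on $r$ can be omitted from Corollary \ref{cor:linear}. For a right-angled Artin group, $\TC_r$ is the maximum of $\sum|Q_i|-|\bigcap Q_i|$ over $r$-tuples of cliques $Q_1,\dots,Q_r$, see \cite{GGY,FO19}. The group $\Z^2*\Z$ satisfies all the hypotheses except duality, and has $\TC_r=2r-1$ for all $r$. The group defined by a triangle cut into four triangles along its midlines is a duality group of dimension $3$ by \cite{BM}. It satisfies all the hypotheses, and has $\TC_2=5$.
\end{remark}

\section{Sequential topological complexity of nilmanifolds}

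\begin{theorem}\label{thm:nil}
Let $X$ be a closed nilmanifold of dimension $n$, and let $z$ be the rank of the centre of $\pi_1X$. Then
$$\TC_r(X)=rn-z\qquad\text{for all }r\ge2.$$
The same formula holds for $X=BN$ whenever $N$ is a polycyclic group of Hirsch length $n$ with unique roots.
\end{theorem}

\begin{proof}
Finitely generated torsion-free nilpotent groups are polycyclic and have unique roots, so it suffices to prove the second statement.

A torsion-free polycyclic group is a Poincar\'e duality group whose dimension is its Hirsch length. Subgroups of infinite index have smaller Hirsch length. Lemma \ref{lm:check}(A) therefore gives (ii) and (iv), and (iv) gives (iii). The centre $Z(N)=\Fix(\Gamma)$ is closed under taking roots. So $\Gamma=N/Z(N)$ is torsion-free, and is a Poincar\'e duality group of dimension $e=n-z$.

It remains to show that $\alpha$ is essential in degree $e$. Take $\kk=\Z/2$ and $W=\kk^\Gamma$. This module is coinduced, so $H_a(\Gamma;W)\cong H^{e-a}(\Gamma;W)$ equals $\kk$ for $a=e$ and vanishes otherwise. The modules $H_b(Z(N);\kk)$ are trivial. Thus the spectral sequence
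$$H_a\big(\Gamma;H_b(Z(N);\kk)\otimes W\big)\ \Longrightarrow\ H_{a+b}(N;W)$$
is concentrated in the column $a=e$. Hence $\alpha_*:H_e(N;W)\to H_e(\Gamma;W)=\kk$ is an isomorphism. Theorem \ref{thm:main} gives $\TC_r(X)=(r-1)n+(n-z)$.
\end{proof}

For instance, the Heisenberg manifold of dimension $2k+1$ has $\TC(X)=4k+1$.

\begin{example}
The argument for (ii)--(iv) applies to any fibration whose fibre is a nilmanifold. Let $\Gamma$ be a torsion-free subgroup of finite index in $SL_n(\Z)$, and let $p:B(\Z^n\rtimes\Gamma)\to B\Gamma$ be the associated torus bundle. Here $\alpha=p$ has a section, so it is essential in degree $\cd(\Gamma)=\binom n2$. Therefore
$$\TC_r[p]=(r-1)n+\binom n2=\TC_r(T^n)+\binom n2\qquad\text{for all }r\ge2.$$
\end{example}

\section{Sequential topological complexity of locally symmetric spaces}

Let $S$ be a symmetric space of noncompact type, that is, one with no compact or Euclidean factor. Let $N$ be a torsion-free discrete cocompact group of isometries of $S$. Put $X=S/N$ and $n=\dim X$.

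\begin{theorem}\label{thm:sym}
One has $\TC_r(X)=rn$ for all $r\ge2$. In particular $\TC(X)=2\dim X$.
\end{theorem}

The upper bound is the dimension of $X^r$. For the lower bound we cannot rely on condition (iv), since one centraliser may have finite index in another. We shall use Proposition \ref{prop:lower} with a poset of commensurability classes instead. In this section a \emph{subspace} is a complete connected totally geodesic submanifold. The first lemma is standard.

\begin{lemma}\label{lm:min}
The centraliser $C\subset N$ of a finite set $\Phi\subset N$ acts cocompactly on a subspace $Y\subset S$.
\end{lemma}

\begin{proof}
The function $f(x)=\sum_{g\in\Phi}{\rm dist}(x,gx)^2$ is convex, real analytic and $C$-invariant. Choose a compact set $\Omega$ with $N\Omega=S$. Suppose that $f(x)\le R$ and $x\in a\Omega$, where $a\in N$. Then each element $a^{-1}ga$ with $g\in\Phi$ moves some point of $\Omega$ by at most $\sqrt R$. By discreteness there are finitely many possibilities for the tuple $(a^{-1}ga)_{g\in\Phi}$, and hence for the coset $Ca$.

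So $C$ acts cocompactly on every sublevel set of $f$. In particular $f$ attains its minimum, on a closed convex set $Y$. If a geodesic passes through two points of $Y$, then $f$ is constant on a segment of it, and by analyticity on all of it. Therefore $Y$ is a subspace.
\end{proof}

For a subspace $Z$ of $S^r$, the \emph{parallel set} $P(Z)$ is the union of all subspaces at finite Hausdorff distance from $Z$. It is closed and convex, and it splits isometrically as $Z\times Q$ with $Q$ closed and convex \cite[\S2]{BGS}. In particular it is a contractible manifold, possibly with boundary.

\begin{lemma}\label{lm:parallel}
Let $Y\subset S$ be a subspace and let $Z\subset S^r$ be its diagonal copy, where $r\ge2$. Then
$$\dim Z+\dim P(Z)\le rn.$$
\end{lemma}

\begin{proof}
Choose $o\in Y$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the corresponding Cartan decomposition, so that $T_oS=\mathfrak p$. Put
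$$\mathfrak y=T_oY,\qquad\mathfrak c=\{v\in\mathfrak p:\ [v,\mathfrak y]=0\},\qquad\mathfrak a=\mathfrak y\cap\mathfrak c,$$
and denote their dimensions by $y$, $c$ and $a$.

Write $P(Z)=Z\times Q$, with $Q$ passing through $(o,\dots,o)$. Let $v=(v_1,\dots,v_r)$ be the initial vector of a geodesic segment in $Q$ starting at this point. It is orthogonal to $Z$, and it spans a plane of zero curvature with every nonzero vector $(w,\dots,w)$, where $w\in\mathfrak y$. In a symmetric space of noncompact type this means that the two vectors commute, so $[v_i,w]=0$ for all $i$. Thus $v$ lies in $\mathfrak c^r$ and is orthogonal to the diagonal copy of $\mathfrak a$. We conclude that
\begin{equation}\label{dimP}
\dim P(Z)\le y+rc-a.
\end{equation}

The space $\mathfrak a$ is abelian and commutes with $\mathfrak y+\mathfrak c$. Extend it to a maximal abelian subspace $\mathfrak a'\subset\mathfrak p$, and write $\mathfrak p=\mathfrak a'\oplus\bigoplus_\lambda\mathfrak p_\lambda$, the sum being over the positive restricted roots. The centraliser of $\mathfrak a$ in $\mathfrak p$ is the sum of $\mathfrak a'$ and of those $\mathfrak p_\lambda$ with $\lambda|_{\mathfrak a}=0$. The roots span the dual of $\mathfrak a'$, because $S$ has no Euclidean factor. So at least $a$ positive roots are nonzero on $\mathfrak a$, and
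\begin{equation}\label{roots}
y+c-a=\dim(\mathfrak y+\mathfrak c)\le n-a.
\end{equation}
Thus $y+c\le n$, and (\ref{dimP}) gives
$$\dim Z+\dim P(Z)\le2(y+c)+(r-2)c-a\le rn.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Let $G=N^r$, let $\Delta(N)\subset G$ be the diagonal, and put $T=G/\Delta(N)$. As in the proof of Lemma \ref{lm:translate}, the number $\TC_r(X)$ is the sectional category of the covering of $X^r=BG$ with fibre $T$. We apply Proposition \ref{prop:lower} to the identity map, with $M=\Z/2$ and $m=rn$. The group $H_{rn}(G;\Z/2)$ is nonzero.

For $g=(g_1,\dots,g_r)\in G$, the element $(x,\dots,x)$ lies in $g\Delta(N)g^{-1}$ exactly when $x$ commutes with all $g_ig_1^{-1}$. So every $H\in\mathcal I$ is conjugate to $\Delta(C)$, where $C$ is the centraliser of a finite subset of $N$. By Lemma \ref{lm:min}, $H$ is the fundamental group of a closed aspherical manifold. Its dimension is $\cd(H)\ge1$.

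Let $\mathcal Q$ be the set of commensurability classes $[H]$ of members of $\mathcal I$. Order it by declaring $[H]\le[H']$ if $H\cap H'$ has finite index in $H$, and put $\varphi(H)=[H]$.

If $[H]<[H']$, then $\cd(H)<\cd(H')$. Indeed, $H\cap H'$ has nonzero homology with coefficients in $\Z/2$ in degree $\cd(H)$. It is also the fundamental group of a noncompact aspherical manifold of dimension $\cd(H')$, whose homology vanishes from that degree on.

Now let $[H_0]>\dots>[H_j]$ be a chain with stabiliser $K$. After conjugation $H_0=\Delta(C)$. This group acts cocompactly on the diagonal copy $Z$ of a subspace $Y\subset S$. By the previous paragraph,
$$j\le\dim Z-1.$$
For $g\in K$, the group $H_0\cap gH_0g^{-1}$ acts cocompactly on both $Z$ and $gZ$. So these subspaces are at finite Hausdorff distance, and $gP(Z)=P(gZ)=P(Z)$. Thus $K$ acts freely and properly on the contractible manifold $P(Z)$, and its homology vanishes above degree $\dim P(Z)$. By Lemma \ref{lm:parallel},
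$$m-j\ge rn-\dim Z+1>\dim P(Z).$$
Hence (\ref{vanish}) holds, and $\TC_r(X)\ge rn$.
\end{proof}

\section{The $\TC$-generating function}

\begin{subsec}
Following \cite{FO19,FP}, put
$$\mathcal F_p(t)=\sum_{r\ge1}\TC_{r+1}[p]\,t^r,\qquad\mathcal F_X(t)=\sum_{r\ge1}\TC_{r+1}(X)\,t^r.$$
Define the \emph{principal residue} of such a series $\mathcal F$ as the limit of $(1-t)^2\mathcal F(t)$ as $t\to1^-$. This makes sense without any assumption of rationality.

By Theorem \ref{thm:rate}, if $\cat(B)$ and $\cat(X)$ are finite, then both principal residues exist and equal $A(X)$. So the coincidence of residues which Farber and Paul observed for the Fadell--Neuwirth bundle holds for every fibration of finite complexes. The common value can be smaller than $\cat(X)$, by an example in \cite{FKS}.
\end{subsec}

\begin{subsec}
Whenever equality holds in Theorem \ref{thm:main}, the function $\mathcal F_p$ is rational:
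$$\mathcal F_p(t)=\frac n{(1-t)^2}+\frac{h-n}{1-t}+\text{a polynomial}.$$
Suppose also that $N$ has trivial centre. Conditions (i)--(iii) pass from $\Gamma$ to the group of inner automorphisms, which is isomorphic to $N$. So the theorem applies to $X$ itself, with $h=e=n$. For all large $r$ we obtain
$$\TC_{r+1}[p]-\TC_r[p]=n,\qquad\TC_r[p]-\TC_r(X)=h-n.$$
For these fibrations both differences in the question of \cite[\S10]{FP} are eventually constant, with explicit values.
\end{subsec}

\begin{subsec}
We have not characterised all fibrations for which these differences stabilise. Two questions seem to come next. \emph{Is $\TC_r[p]-\TC_r(X)$ bounded for every fibration of finite complexes?} \emph{Does Theorem \ref{thm:main} hold for large $r$ without the chain condition {\rm(iii)}?}
\end{subsec}

\end{document}
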